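\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\centerline{{\bf A short proof of Davie's uniqueness theorem}}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{{\bf Abstract}}

\vskip .1in

Davie's theorem states that the equation $dX_t=b(t,X_t)\,dt+dW_t$ with a bounded Borel drift
is uniquely solvable for almost every Brownian path. We deduce it from one energy inequality
for smooth drifts. The resulting stability estimate survives pointwise limits of drifts, so the
passage to Borel drifts reduces to Fatou's lemma. The argument also covers drifts dominated by a
square integrable function of time.

AMS Subject Classification: 60H10, 34F05, 60H50.

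Keywords: Brownian motion, measurable drift, path-by-path uniqueness

\vskip .2in

\section{Introduction}

Let $W$ be a standard Brownian motion in $\mathbb{R}^d$. We study the equation
\begin{equation}\label{eq:main}
X_t=x+W_t+\int_0^t b(s,X_s)\,ds,\qquad t\in[0,T],
\end{equation}
for each path of $W$ separately: a solution is any continuous function satisfying \eqref{eq:main}.
Our aim is a short proof of the following theorem, established by A.M.~Davie \cite{D} for a fixed
initial point.

\begin{theorem}\label{th:main}
Suppose that $b\colon[0,T]\times\mathbb{R}^d\to\mathbb{R}^d$ is bounded and Borel measurable.
There is an event of probability one on which, for every $x\in\mathbb{R}^d$,
equation \eqref{eq:main} has one and only one solution.
\end{theorem}

Davie starts from a moment estimate for $\int [b(s,W_s+x)-b(s,W_s)]\,ds$ and continues with a delicate
chaining argument. A simpler proof was given by Shaposhnikov \cite{S}, \cite{S2}, who
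compares an arbitrary solution with the stochastic flow, in the manner of van Kampen \cite{VK}.
That proof has three ingredients. The first is a H\"older continuous flow for the irregular drift,
obtained by Zvonkin's transformation \cite{FF}. The second is Davie's estimate, made uniform over
Lipschitz perturbations of $W$ by an entropy argument. The third, needed because $b$ is
discontinuous, combines Lusin's theorem with a bound on the time spent by these perturbations in small open sets.
Anzeletti, L\^e and Ling \cite{ALL} replaced entropy by the sewing lemma and derived Davie's estimate from
the John--Nirenberg inequality, which allowed them to treat unbounded drifts. Their proof and its
recent extensions \cite{BLM}, \cite{HL} still use both a Davie-type estimate and the stability theory of
the equation with irregular drift.

We use neither of these, and we do not need occupation times or Girsanov's theorem.
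The proof rests on two observations. First, for smooth $b$ a single bound on the derivative of the flow
controls both the error made by an approximate solution in one small time step and the propagation of that error.
Hence two Lipschitz perturbations of $W$ which nearly solve \eqref{eq:main} are close to each other,
with a random constant whose mean does not depend on the smoothness of $b$.
Second, this conclusion no longer mentions the flow. It involves $b$ only through integrals along given curves,
and so it is preserved when drifts converge \emph{at every point}. Repeated limits of this kind
lead from smooth drifts to all Borel drifts.

The individual tools are known. The bound on the flow is proved by the method of
Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM}, who apply energy estimates to a parabolic system for the moments of
derivatives; Sobolev regularity of the flow for bounded drifts was obtained by other means in \cite{MNP}.
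Working only with dyadic times is an idea from \cite{S2}. In Lemma~\ref{le:smooth}, Step~1 is the
bisection argument behind the sewing lemma \cite{G}, \cite{FP}, used for a similar purpose in \cite{ALL},
and Step~3 is the telescoping argument of \cite{VK}, \cite{S}.
Our contribution is the reduction described in the preceding paragraph.
Only textbook results are used without proof.

\section{Auxiliary results}

By Brownian scaling we may take $T=1$. The theorem will be reduced to periodic drifts, so we
fix $K,N>0$ and denote by $\mathcal{B}$ the set of Borel mappings
$b\colon[0,1]\times\mathbb{R}^d\to\mathbb{R}^d$ that satisfy $|b|\leqslant K$ everywhere and have period $2N$
in each space variable. Mappings that agree almost everywhere are not identified.
Put $Q=[-N,N)^d$ and $p=30d$; all that matters is that $p$ is large and even.
The letter $C$ stands for constants depending only on $d$, $K$ and $N$.

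For smooth $b\in\mathcal{B}$ the classical theory of ordinary differential equations gives, for every path $W$,
a flow $\varphi_{s,t}$, $0\leqslant s\leqslant t\leqslant1$, determined by
$$
\varphi_{s,t}(x)=x+W_t-W_s+R_{s,t}(x),\qquad R_{s,t}(x)=\int_s^t b(r,\varphi_{s,r}(x))\,dr.
$$
The mappings $R_{s,t}$ are smooth and periodic, and for $s\leqslant u\leqslant t$
\begin{equation}\label{eq:flow}
\varphi_{s,t}=\varphi_{u,t}\circ\varphi_{s,u},\qquad R_{s,t}=R_{s,u}+R_{u,t}\circ\varphi_{s,u}.
\end{equation}
The law of $W$ enters the proof only through the next proposition.

\begin{proposition}\label{pr:energy}
If $b\in\mathcal{B}$ is smooth and $0\leqslant s<t\leqslant 1$, then
$$
\mathbb{E}\int_Q|\nabla R_{s,t}(x)|^p\,dx\leqslant C(t-s)^{p/2}.
$$
\end{proposition}

\begin{proof}
Write $\partial_j=\partial/\partial x_j$. Fix $k\in\{1,\ldots,d\}$ and, for $r\in[s,t]$, put
$$
\lambda=(t-s)^{-1/2}\geqslant1,\qquad X_r=\varphi_{s,r}(x),\qquad Z_r=\lambda\,\partial_kR_{s,r}(x).
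$$
We have to show that $\int_Q\mathbb{E}|Z_t|^p\,dx\leqslant C$. Differentiating the definition of $R$ gives
$$
\frac{d}{dr}Z^i_r=\sum_j\partial_jb^i(r,X_r)\,(Z^j_r+\lambda\delta_{jk}),\qquad Z_s=0.
$$
Let $\mathcal{P}$ be the finite-dimensional space of polynomials of degree at most $p$ in $z\in\mathbb{R}^d$,
with the inner product in which the monomials are orthonormal. It contains $|z|^p$. The operators
$$
A_{ij}=(z_j+\lambda\delta_{jk})\frac{\partial}{\partial z_i}
$$
map $\mathcal{P}$ into itself and have norms at most $C\lambda$. Let
$v\colon[s,t]\times\mathbb{R}^d\to\mathcal{P}$ solve the backward Kolmogorov equation of the pair $(X,Z)$:
$$
\partial_rv+\frac12\Delta v+b\cdot\nabla v+\sum_{i,j}(\partial_jb^i)A_{ij}v=0,\qquad v(t,x)=|z|^p,
$$
where $\Delta$ and $\nabla$ act on $x$. This is a finite system of heat equations, coupled by linear lower order
terms with smooth periodic coefficients, so it has a smooth periodic solution
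(iterate Duhamel's formula, or see \cite[Chapter 9]{Fr}).
Since $\nabla b$ is bounded, so is $Z$, and It\^o's formula shows that $v(r,X_r)(Z_r)$ is a martingale. Therefore
\begin{equation}\label{eq:moment}
\mathbb{E}|Z_t|^p=v(s,x)(0)\leqslant|v(s,x)|.
\end{equation}

Let $\|\cdot\|_2$ be the norm of $L^2(Q,\mathcal{P})$. We multiply the system by $2v$ and integrate by parts,
which removes the derivative from $b$:
\begin{align}
\frac{d}{dr}\|v\|_2^2
&=\|\nabla v\|_2^2-2\int_Q\langle b\cdot\nabla v,v\rangle\,dx
+2\sum_{i,j}\int_Q b^i\,\partial_j\langle A_{ij}v,v\rangle\,dx\notag\\
&\geqslant\|\nabla v\|_2^2-2C\lambda\|\nabla v\|_2\|v\|_2
\geqslant-C^2\lambda^2\|v\|_2^2.\label{eq:energy}
\end{align}
As $\lambda^2(t-s)=1$, Gronwall's inequality yields $\|v(s)\|_2\leqslant C\|v(t)\|_2\leqslant C$.
It remains to integrate \eqref{eq:moment} over $Q$ and use the Cauchy--Schwarz inequality.
\end{proof}

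From now on $n$ runs through $1,2,4,8,\ldots$, and $D_n=\{0,\frac1n,\frac2n,\ldots,1\}$.

\begin{corollary}\label{cor:holder}
For every smooth $b\in\mathcal{B}$ there is a random variable $H\geqslant1$ with $\mathbb{E}H^2\leqslant C$ such that
\begin{equation}\label{eq:holder}
|R_{s,t}(x)-R_{s,t}(y)|\leqslant Hn^{1/10}(t-s)^{1/2}|x-y|^{9/10}
\end{equation}
for all $n$, all $s\leqslant t$ in $D_n$ and all $x,y\in\mathbb{R}^d$.
\end{corollary}

\begin{proof}
There are at most $n^2$ pairs $s<t$ in $D_n$, and $\sum_n n^{-1}=2$. Hence by Proposition~\ref{pr:energy} the sum
$$
S=\sum_n n^{-3}\sum_{s,t\in D_n,\ s<t}(t-s)^{-p/2}\|\nabla R_{s,t}\|_{L^p(Q)}^p
$$
satisfies $\mathbb{E}S\leqslant C$. For $s<t$ in $D_n$ we have
$\|\nabla R_{s,t}\|_{L^p(Q)}\leqslant S^{1/p}n^{3/p}(t-s)^{1/2}$, and $3/p\leqslant1/10$.
Since $p\geqslant10d$, Morrey's inequality gives
$|f(x)-f(y)|\leqslant C\|\nabla f\|_{L^p(Q)}|x-y|^{9/10}$ for smooth periodic $f$.
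Thus we can take $H=1+CS^{1/p}$.
\end{proof}

We also need the Lebesgue--Hausdorff theorem \cite[Theorem 11.6]{K}: if a family of real functions on a metric space
contains the continuous functions and is closed under pointwise limits of sequences, then it contains all Borel functions.
We use it in the following form.

\begin{lemma}\label{le:baire}
If $\mathcal{G}\subset\mathcal{B}$ contains the smooth elements of $\mathcal{B}$ and is closed under pointwise limits
of sequences, then $\mathcal{G}=\mathcal{B}$.
\end{lemma}

\begin{proof}
By mollification, $\mathcal{G}$ contains the continuous elements of $\mathcal{B}$.
Let $\pi$ be the nearest point projection of $\mathbb{R}^d$ onto the ball $\{|y|\leqslant K\}$. Consider the mappings
$f\colon[0,1]\times(\mathbb{R}/2N\mathbb{Z})^d\to\mathbb{R}^d$ with $\pi\circ f\in\mathcal{G}$.
This family contains all continuous mappings and is closed under pointwise limits. Applying the Lebesgue--Hausdorff theorem
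to each component of $f$ in turn, with the others held fixed, we see that it contains all Borel mappings.
Finally, $\pi\circ b=b$ for $b\in\mathcal{B}$.
\end{proof}

\section{Main results}

Let $\mathcal{L}$ be the set of $K$-Lipschitz functions $h\colon[0,1]\to\mathbb{R}^d$.
For $b\in\mathcal{B}$, a path $W$ and $h\in\mathcal{L}$ put
$$
(Fh)_t=\int_0^tb(r,W_r+h_r)\,dr,\qquad \rho(h)=\|h-h_0-Fh\|_\infty.
$$
Note that $Fh\in\mathcal{L}$. The solutions of \eqref{eq:main} are exactly the functions $W+h$ with $h\in\mathcal{L}$,
$h_0=x$ and $\rho(h)=0$. We begin with two estimates for smooth drifts. The first will give existence and the
second uniqueness.

\begin{lemma}\label{le:smooth}
There is a constant $C_0=C_0(d,K,N)$ with the following property. For every smooth $b\in\mathcal{B}$ there is a random
variable $\xi\geqslant0$ with $\mathbb{E}\xi\leqslant C_0$ such that, on the event $\{\xi<\infty\}$,
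for all $h,g\in\mathcal{L}$ with $h_0=g_0$ and all $n$,
\begin{align}
\|Fh-Fg\|_\infty&\leqslant\xi\,\bigl(n^2\|h-g\|_\infty^{9/10}+n^{-7/100}\bigr),\label{eq:cont}\\
\|h-g\|_\infty&\leqslant\xi\,\bigl(n^2(\rho(h)+\rho(g))^{9/10}+n^{-7/100}\bigr).\label{eq:stab}
\end{align}
\end{lemma}

\begin{proof}
We show that one can take $\xi=CH^2$, with $H$ from Corollary~\ref{cor:holder}.
Fix a path $W$ for which $H<\infty$, and let $Y=W+h$. For $s\leqslant t$ put
$$
\Delta_{s,t}=Y_t-\varphi_{s,t}(Y_s)=h_t-h_s-R_{s,t}(Y_s),
$$
$$
J_{s,t}=(Fh)_t-(Fh)_s-R_{s,t}(Y_s).
$$
It follows from these definitions that
\begin{equation}\label{eq:delta}
|\Delta_{s,t}|\leqslant2K(t-s),\qquad |\Delta_{s,t}|\leqslant2\rho(h)+|J_{s,t}|.
\end{equation}

{\bf Step 1.} Let $a_n$ be the maximum of $|J_{s,t}|$ over neighbouring points $s<t$ of $D_n$. We claim that
\begin{equation}\label{eq:local}
a_n\leqslant CHn^{-13/10}.
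\end{equation}
Let $u\in D_{2n}$ be the midpoint of such an interval $[s,t]$. By \eqref{eq:flow},
$$
J_{s,t}=J_{s,u}+J_{u,t}+R_{u,t}(Y_u)-R_{u,t}(Y_u-\Delta_{s,u}).
$$
Since $|\Delta_{s,u}|\leqslant K/n$, estimate \eqref{eq:holder} bounds the last difference by
$CHn^{1/10-1/2-9/10}=CHn^{-13/10}$. Thus
\begin{equation}\label{eq:recursion}
na_n\leqslant2n\,a_{2n}+CHn^{-3/10}.
\end{equation}
Moreover, $na_n\to0$, because
$$
|J_{s,t}|\leqslant\int_s^t|b(r,Y_r)-b(r,Y_r-\Delta_{s,r})|\,dr\leqslant K\|\nabla b\|_\infty(t-s)^2.
$$
Summing \eqref{eq:recursion} over $n,2n,4n,\ldots$ we obtain \eqref{eq:local}, with a constant that does not involve $\nabla b$.

{\bf Step 2.} Apply \eqref{eq:local} to both $h$ and $g$, and apply \eqref{eq:holder} to the points $W_s+h_s$ and $W_s+g_s$.
This shows that the increment of $Fh-Fg$ between neighbouring points $s<t$ of $D_n$ has norm at most
$H\|h-g\|_\infty^{9/10}+CHn^{-13/10}$. As $Fh-Fg$ is $2K$-Lipschitz and vanishes at $0$,
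$$
\|Fh-Fg\|_\infty\leqslant Hn\|h-g\|_\infty^{9/10}+CHn^{-3/10}+2K/n,
$$
which implies \eqref{eq:cont}.

{\bf Step 3.} For $t\in D_n$ the flow property \eqref{eq:flow} gives the telescoping sum
$$
Y_t-\varphi_{0,t}(h_0)=\sum\bigl[\varphi_{u,t}(Y_u)-\varphi_{u,t}(Y_u-\Delta_{s,u})\bigr],
$$
taken over neighbouring points $s<u$ of $D_n\cap[0,t]$. By \eqref{eq:holder} and the bound $|\Delta_{s,u}|\leqslant2K$,
each term has norm at most
$$
|\Delta_{s,u}|+Hn^{1/10}|\Delta_{s,u}|^{9/10}\leqslant CHn^{1/10}|\Delta_{s,u}|^{9/10}.
$$
There are at most $n$ terms, so \eqref{eq:delta} and \eqref{eq:local} yield
\begin{align*}
|W_t+h_t-\varphi_{0,t}(h_0)|&\leqslant CHn^{11/10}\bigl(\rho(h)+Hn^{-13/10}\bigr)^{9/10}\\
&\leqslant CH^2\bigl(n^2\rho(h)^{9/10}+n^{-7/100}\bigr).
\end{align*}
The same holds for $g$. Since $h_0=g_0$, the triangle inequality gives the bound \eqref{eq:stab} at the points of $D_n$.
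Passing to all $t\in[0,1]$ adds at most $2K/n$.
\end{proof}

The flow does not appear in \eqref{eq:cont} and \eqref{eq:stab}. This is what allows us to drop smoothness.

\begin{lemma}\label{le:borel}
The conclusion of Lemma~\ref{le:smooth} holds for every $b\in\mathcal{B}$, with the same constant $C_0$.
\end{lemma}

\begin{proof}
Let $\mathcal{G}$ be the set of those $b\in\mathcal{B}$ for which it holds. By Lemmas~\ref{le:baire} and~\ref{le:smooth}
it suffices to check that $\mathcal{G}$ is closed under pointwise limits.
Let $b_m\in\mathcal{G}$ converge to $b$ at every point, and let $F_m$, $\rho_m$, $\xi_m$ correspond to $b_m$.
Put $\xi=\liminf_m\xi_m$. By Fatou's lemma $\mathbb{E}\xi\leqslant C_0$.
For \emph{every} path $W$ and \emph{every} $h\in\mathcal{L}$, dominated convergence gives
$$
\|F_mh-Fh\|_\infty\leqslant\int_0^1|b_m-b|(r,W_r+h_r)\,dr\to0,
$$
and hence $\rho_m(h)\to\rho(h)$. Now fix an outcome with $\xi<\infty$ and a subsequence along which the numbers $\xi_m$
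are finite and tend to $\xi$. For any $h$, $g$ and $n$ we may pass to the limit along this subsequence in
\eqref{eq:cont} and \eqref{eq:stab}. Thus $b\in\mathcal{G}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
First let $b\in\mathcal{B}$, and take $\xi$ from Lemma~\ref{le:borel}. The event $\{\xi<\infty\}$ has probability one.
Fix an outcome in it and a point $x\in\mathbb{R}^d$.
If $W+h$ and $W+g$ solve \eqref{eq:main}, then $\rho(h)=\rho(g)=0$, and letting $n\to\infty$ in \eqref{eq:stab} we get $h=g$.
Next, the mapping $h\mapsto x+Fh$ sends the convex compact subset $\{h\in\mathcal{L}\colon h_0=x\}$ of
$C([0,1],\mathbb{R}^d)$ into itself. It is continuous, since $n$ in \eqref{eq:cont} can be taken arbitrarily large.
By Schauder's theorem it has a fixed point $h$, and $W+h$ solves \eqref{eq:main}.

Now let $b$ be any Borel mapping with $|b|\leqslant K$. For $N\in\mathbb{N}$ let $b^{(N)}$ be the $2N$-periodic drift
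that agrees with $b$ on $[0,1]\times[-N,N)^d$. With probability one, the equations with drifts $b^{(N)}$ are uniquely
solvable for all $N$ and all $x$. Every solution with drift $b$ or $b^{(N)}$ is bounded by $|x|+\|W\|_\infty+K$.
When $N$ exceeds this number, the two equations therefore have the same solutions.
\end{proof}

A change of clock extends the argument to some unbounded drifts. The next statement contains \cite[Theorem 3.1]{S},
where $M\in L^q$ with $q>2$ and $b$ is also assumed to be H\"older continuous in $x$.

\begin{theorem}\label{th:unbounded}
The conclusion of Theorem~\ref{th:main} holds for every Borel mapping $b$ such that $|b(t,x)|\leqslant M(t)$ for all $t$ and $x$,
where $M\in L^2[0,T]$.
\end{theorem}

\begin{proof}
We may assume that $T=1$ and, after changing $b$ on a null set of times and enlarging $M$, that $M$ is Borel and
$1\leqslant M<\infty$. Write $b(t,x)=M(t)\beta(t,x)$, so that $|\beta|\leqslant1$, and put
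$$
K=\int_0^1M(r)^2\,dr,\qquad \tau_t=\frac1K\int_0^tM(r)^2\,dr.
$$
Then $\tau$ is an increasing homeomorphism of $[0,1]$ and $\int_s^tM\,dr\leqslant K(\tau_t-\tau_s)$.
Solutions are again bounded by $|x|+\|W\|_\infty+K$, so it suffices to consider periodic $\beta$.

For smooth $\beta$, Proposition~\ref{pr:energy} holds with $\tau_t-\tau_s$ in place of $t-s$.
Indeed, if $M$ is also smooth, take $\lambda=(\tau_t-\tau_s)^{-1/2}$ in its proof. The right-hand side of \eqref{eq:energy}
becomes $-c\lambda^2M(r)^2\|v\|_2^2$ with $c=c(d)$, and $\lambda^2\int_s^tM^2\,dr=K$. This gives the bound with a
constant of the form $C(d,N)e^{cK}$. In general, approximate $M$ in $L^2$ by smooth functions $M_m\geqslant1$.
By Gronwall's inequality the corresponding flows and their derivatives in $x$ converge for each path $W$,
and Fatou's lemma gives the bound for $M$.

Now let $D_n=\tau^{-1}\{0,\frac1n,\ldots,1\}$, and let $\mathcal{L}$ consist of the functions with
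$|h_t-h_s|\leqslant K|\tau_t-\tau_s|$. For smooth $\beta$, the proofs of Corollary~\ref{cor:holder} and
Lemma~\ref{le:smooth} apply with $\tau_t-\tau_s$ in place of $t-s$; the relation $na_n\to0$ in Step~1 now follows from
$a_n\leqslant2K^2\|\nabla\beta\|_\infty n^{-2}$. In Lemma~\ref{le:borel} we keep $M$ fixed, apply Lemma~\ref{le:baire}
to $\beta$, and use $2M$ as the integrable majorant. The set $\{h\in\mathcal{L}\colon h_0=x\}$ is still convex and compact,
and $h\mapsto x+Fh$ maps it into itself. Existence and uniqueness therefore follow from \eqref{eq:cont}
and \eqref{eq:stab} as before.
\end{proof}

\end{document}
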